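\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Ot}{\Omega_{\rm tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[An elementary proof of the exponential accuracy of PML]
{An elementary proof that perfectly-matched-layer truncation is
exponentially accurate at high frequency}
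\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galkowski, Lafontaine, and Spence proved that truncating a Helmholtz scattering
problem with a radial perfectly matched layer (PML) causes an error that is
exponentially small in the frequency, the layer width, and the tangent of the
scaling angle. Their theorem covers every black-box scatterer whose cutoff
resolvent grows at most exponentially. We give a short proof of this theorem and
of the resolvent estimates that accompany it, with a rate of decay at least as
large as theirs and for an arbitrary open truncation domain. The proof uses no
microlocal analysis, no Carleman estimates, and no separation of variables. Its
main step is the bound on the PML resolvent with no scatterer: a Rellich identity
without complex conjugates bounds the \emph{square} of this resolvent, and an
inequality of Kato for dissipative operators then bounds the resolvent itself.
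\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and background}

A perfectly matched layer (PML), introduced by B\'erenger \cite{Be}, reduces a
scattering problem to a problem on a bounded domain. The coordinates are deformed
into the complex domain away from the scatterer, so that outgoing waves decay,
and a Dirichlet condition is imposed further out. At fixed frequency, exponential
convergence in the layer width goes back to \cite{LS98,LS01,HSZ,BP}. With no
scatterer, frequency-explicit bounds were obtained in \cite{CX,LW}.

Galkowski, Lafontaine, and Spence \cite{GLS} proved exponential accuracy at high
frequency for radial PML and general scatterers, including strongly trapping
ones. Their proof develops complex scaling for non-smooth contours, bounds the
free scaled resolvent using defect measures and a rough pseudodifferential
calculus, and obtains decay in the layer from Carleman estimates based on a
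parametrix in an exotic symbol class.

Three later papers are close to ours. Averseng, Galkowski, and Spence \cite{AGS}
treat Cartesian PML for black boxes with polynomially bounded resolvent. They
obtain the decay from the fundamental solution, with an unspecified constant in
the exponent, and the free resolvent bound from propagation of singularities.
Oltman, Spence, Wunsch, and Zou \cite{OSWZ} use the fundamental solution in the
same way for Maxwell's equations, also with radial PML, and take the free
resolvent bound from \cite{GLS,AGS}. Shi and Wu \cite{SW} treat a spherical layer
in $\R^3$ with no scatterer and a nondecreasing, possibly discontinuous,
absorption function, by separation of variables and uniform large-order
asymptotics of Bessel functions.

In this paper we prove the main results of \cite{GLS} by elementary means. The
outside facts we use are the Lax--Milgram lemma, interior elliptic regularity,
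the large-argument asymptotics of one Hankel function, and the standard existence
and uniqueness of outgoing solutions, which is needed to state the results. We
give the statement for plane waves in \S\ref{s:introPW} and those for black boxes
in \S\ref{s:introBB}.

\subsection{The main result for plane-wave scattering by an impenetrable obstacle}
\label{s:introPW}

Let $d\geq1$ and let $\Omega_-\Subset B:=B(0,R_1)\subset\R^d$ be open, with
Lipschitz boundary $\Gamma_-$ and with $\Omega_+:=\R^d\setminus\overline{\Omega_-}$
connected. Let $\mathcal B$ be the Dirichlet or the Neumann trace on $\Gamma_-$.
We write $x=r\omega$ with $r=|x|$. For $u^I(x):=e^{ikx\cdot a}$, $|a|=1$, the
scattered wave solves
\begin{equation}\label{e:helm}
(-\Delta-k^2)u^S=0\ \text{in }\Omega_+,\qquad \mathcal B(u^S+u^I)=0,\qquad
(\partial_r-ik)u^S=o(r^{\frac{1-d}2})\ \text{as }r\to\infty.
\end{equation}
Fix $R_2>R_1$ and a real $f\in C^2([0,\infty))$, with $f''$ Lipschitz, such that
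\[
f=0\ \text{on }[0,R_1],\qquad f'>0\ \text{on }(R_1,\infty),\qquad
f(r)=r\ \text{for }r\geq R_2.
\]
This includes the $C^3$ scaling functions of \cite{GLS}. Put
$f_\theta:=f\tan\theta$, $z=z(r):=r+if_\theta(r)$, and
\begin{equation}\label{e:Dtheta}
\Delta_\theta:=\Big(\frac1{z'}\partial_r\Big)^2+\frac{d-1}{zz'}\partial_r
+\frac1{z^2}\Delta_\omega .
\end{equation}
Given $\e>0$, we call $(\theta,R_\tr,\Ot)$ \emph{admissible} if
\[
\e\leq\theta\leq\tfrac\pi2-\e,\qquad R_\tr\geq R_1+\e,\qquad
\Ot\subset\R^d\text{ is open and contains }B(0,R_\tr).
\]
The set $\Ot$ need not be bounded or Lipschitz, and $R_\tr<R_2$ is allowed. The
PML approximation of \eqref{e:helm} is
\begin{equation}\label{e:pml}
(-\Delta_\theta-k^2)v^S=0\ \text{in }\Ot\cap\Omega_+,\qquad
\mathcal B(v^S+u^I)=0,\qquad v^S=0\ \text{on }\partial\Ot,
\end{equation}
with the last condition understood in the $H^1_0$ sense.

Let $R_P(k)$ be the outgoing resolvent of the Dirichlet or Neumann Laplacian $P$
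on $\Omega_+$, and let $\chi\in C_c^\infty(\R^d)$ equal one near the scatterer.
For $J\subset\R$ unbounded above, put
\begin{equation}\label{e:Lambda}
M(k):=\|\chi R_P(k)\chi\|,\qquad
\Lambda(P,J):=\limsup_{k\to\infty,\ k\in J}\frac1k\log M(k).
\end{equation}
The number $\Lambda(P,J)$ is nonnegative and independent of $\chi$; see
\S\ref{s:bb}. The rate of decay is given, for $r\geq R_1$, by
\[
\Psi_\theta(r):=f_\theta(r)\sqrt{1-\frac{R_1^2}{r^2+f_\theta(r)^2}}
\quad(d\geq2),\qquad\qquad \Psi_\theta(r):=f_\theta(r)\quad(d=1).
\]

\begin{theorem}\label{t:pw}
Suppose that $\Lambda(P,J)<\infty$, and let $\e>0$ and $0<\eta<1$. There are
$C,k_0>0$ such that, for all admissible $(\theta,R_\tr,\Ot)$ with
$\Psi_\theta(R_\tr)\geq\Lambda(P,J)$, all $k\in J$ with $k>k_0$, and all $|a|=1$,
problem \eqref{e:pml} has a unique solution, and
\begin{multline*}
\|u^S-v^S\|_{H^1(B\cap\Omega_+)}
+\frac{\|u^S-v^S\|_{H^1(B\cap\Omega_+)}}{\|u^S+u^I\|_{L^2(B\cap\Omega_+)}}\\
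\leq C\exp\Big(-k\big((2-\eta)\Psi_\theta(R_\tr)-2\Lambda(P,J)\big)\Big).
\end{multline*}
\end{theorem}

The results of \cite{GLS} are stated in terms of
\begin{gather*}
\Phi_\theta(r):=\inf_{t\geq0}\Big|\Im\Big(z'\sqrt{1-t/z^2}\Big)\Big|
\quad(d\geq2),\qquad\qquad\Phi_\theta(r):=f_\theta'(r)\quad(d=1),\\
\theta_0:=\sup\Big\{\theta:\int_{R_1}^{R_\tr}\Phi_\theta(r)\,dr\leq\Lambda(P,J)\Big\}.
\end{gather*}
The next lemma, proved in Appendix \ref{a:Psi}, allows us to compare the
statements.

\begin{lem}\label{l:Psi}
Let $0<\theta<\pi/2$ and $\delta>0$.
\begin{enumerate}
\item $\Psi_\theta(R)\geq\int_{R_1}^R\Phi_\theta(r)\,dr$ for all $R\geq R_1$.
\item There is $c_\delta>0$ such that $\Psi_\theta(r)\geq c_\delta\,r\tan\theta$
for $r\geq R_1+\delta$.
\item There is $C_\delta>0$ such that $0\leq\Psi_\theta'(r)\leq C_\delta$ for
$r\geq R_1+\delta$ and $\theta\leq\pi/2-\delta$.
\end{enumerate}
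\end{lem}

The hypothesis $\theta_0+\e<\theta<\pi/2-\e$ of \cite{GLS} and Part (1) give
$\Psi_\theta(R_\tr)\geq\int_{R_1}^{R_\tr}\Phi_\theta>\Lambda(P,J)$. Under that
hypothesis, Theorem \ref{t:pw} therefore holds with
$\int_{R_1}^{R_\tr}\Phi_\theta$ in the exponent, which is
\cite[Theorem 1.3]{GLS}. By Part (2), it also holds with
$c_\e(R_\tr-R_1-\e)\tan\theta$ in the exponent, which is
\cite[Theorem 1.2]{GLS}. As the threshold angle in the latter theorem one can take
the solution $\theta$ of $\Psi_\theta(R_\tr)=\Lambda(P,J)$. This angle is less
than $\pi/2$, is non-increasing in $R_\tr$, and vanishes if $\Lambda(P,J)=0$.

\begin{rem}[Two points about the statements in \cite{GLS}]
The constants there are described as independent of $R_\tr$ and $R_1$. The radius
$R_1$ is determined by $f$, which is fixed in advance, and the constants depend on
$f$ both there (see \cite[Lemma 4.1]{GLS}) and here.

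In the arXiv version, the estimates in \cite[Theorems 1.2 and 1.3]{GLS} have a
second line, which bounds the absolute error by a constant times the relative
error. Read literally, this is a $k$-uniform upper bound on the total field. Such
a bound is not proved there and is not to be expected under strong trapping;
\cite[Lemma 6.1]{GLS} gives the opposite inequality. We take that line to be a
misprint and do not claim it. We prove the opposite inequality, and the conclusion
drawn in \cite{GLS} that both errors obey the exponential bound.
\end{rem}

\subsection{The main results for black-box scattering}\label{s:introBB}

Let $0<R_0<R_1$, and let $P:\cD\to\cH$ be a black-box Hamiltonian equal to
$-\Delta$ outside $B(0,R_0)$; see \S\ref{s:bb}. Fix $\chi\in C_c^\infty(B)$ equal
to one near $\overline{B(0,R_0)}$. Define $M(k)$ and $\Lambda(P,J)$ by
\eqref{e:Lambda}, using the operator norm on $\cH$, with $M(k):=\infty$ at a pole
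of $R_P$. Let $P^D_\theta:\cD(\Ot)\to\cH(\Ot)$ be the corresponding PML operator;
see \S\ref{s:pmlop}. We measure the error by
\[
\|w\|_*:=\|\chi w\|_{\cD}+\|(1-\chi)w\|_{H^2(B)} .
\]

\begin{theorem}\label{t:bb}
Suppose that $\Lambda(P,J)<\infty$, and let $\e>0$ and $0<\eta<1$. There are
$C,k_0>0$ such that the following holds for all admissible $(\theta,R_\tr,\Ot)$
with $\Psi_\theta(R_\tr)\geq\Lambda(P,J)$ and all $k\in J$ with $k>k_0$. The
operator $P^D_\theta-k^2:\cD(\Ot)\to\cH(\Ot)$ is bijective, and
\begin{equation}\label{e:res}
\|v\|_{\cH(\Ot)}+k^{-2}\|v\|_{\cD(\Ot)}\leq CM(k)\|(P^D_\theta-k^2)v\|_{\cH(\Ot)},
\qquad v\in\cD(\Ot).
\end{equation}
If $g\in\cH$, $u=R_P(k)\chi g$, and $v=(P_\theta^D-k^2)^{-1}\chi g$, then
\begin{equation}\label{e:err}
\|u-v\|_*\leq
C\exp\Big(-k\big((2-\eta)\Psi_\theta(R_\tr)-2\Lambda(P,J)\big)\Big)\|g\|_{\cH}.
\end{equation}
\end{theorem}

By Lemma \ref{l:Psi}(1), this contains \cite[Theorems 1.5 and 1.6]{GLS}. We deduce
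it from a statement about a single frequency.

\begin{theorem}\label{t:single}
Given $\e>0$, there are $c_0,C,k_0>0$ such that the following holds. If
$(\theta,R_\tr,\Ot)$ is admissible, $k>k_0$, and
\begin{equation}\label{e:small}
k^{d+2}M(k)\,e^{-2k\Psi_\theta(R_\tr)}\leq c_0,
\end{equation}
then $P_\theta^D-k^2$ is bijective, \eqref{e:res} holds, and, with $g,u,v$ as in
\eqref{e:err},
\begin{equation}\label{e:err1}
\|u-v\|_*\leq Ck^{d+4}M(k)^2e^{-2k\Psi_\theta(R_\tr)}\|g\|_{\cH}.
\end{equation}
\end{theorem}

When $\Ot=\R^d$, the operator $P_\theta^D$ is the complex-scaled operator
$P_\theta$, and we recover \cite[Theorem 1.7]{GLS}.

\begin{cor}\label{c:scaled}
Given $\e>0$, there are $C,k_0>0$ such that, if $\e\leq\theta\leq\pi/2-\e$,
$k>k_0$, and $M(k)<\infty$, then $P_\theta-k^2:\cD\to\cH$ is bijective and
\[
\|(P_\theta-k^2)^{-1}\|_{\cH\to\cH}+k^{-2}\|(P_\theta-k^2)^{-1}\|_{\cH\to\cD}
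\leq CM(k).
\]
\end{cor}

\subsection{Ideas of the proof and their origins}

All the estimates are proved for the PML problem on $\Ot$ with no scatterer. The
scatterer is inserted only at the end.

\emph{Step 1: the free PML resolvent is $O(k^{-1})$.} After a conjugation and a
bounded perturbation, this resolvent $R$ equals its transpose and satisfies
$\Im\langle Rg,g\rangle\geq0$. The usual multiplier $x\cdot\nabla\overline v$ is
awkward for a PML, since the complex coefficients leave second derivatives of $v$
that are not part of a divergence. We instead apply Rellich's identity \cite{Re}
to two solutions $Rg$ and $Rh$ and conjugate neither. The second derivatives then
form a divergence, and the identity estimates $\int(Rg)(Rh)=\int(R^2g)h$, that is,
$\|R^2\|$. The sign condition gives $\|R\|^2\leq8\|R^2\|$, which closes the
estimate.

\emph{Step 2: the free PML error.} The fundamental solution, continued to complex
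radius, decays like $e^{-k\Psi_\theta(r)}$. By reciprocity, the error in $B$ is a
pairing of two such waves near $r=R_\tr$, which doubles the exponent.

\emph{Step 3: inserting the scatterer.} Away from the black box, an outgoing
solution is the free outgoing resolvent applied to a source in $B$. Replacing that
resolvent by the free PML resolvent solves the PML problem up to a remainder
bounded by a multiple of the left-hand side of \eqref{e:small}. A Neumann series
removes the remainder.

The inequality at the end of Step 1 is, with a worse constant, due to Kato
\cite{Ka}. Estimating resolvents and their powers by commuting with dilations is
the basis of Mourre theory \cite{Mo,JMP}, which was extended to dissipative
operators in \cite{Ro}. We have not seen these ingredients combined as in Step 1,
and this step is the main simplification. The ideas in Steps 2 and 3 are known.
The complex-distance fundamental solution is used in \cite{LS01}, and at high
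frequency in \cite{CX,AGS,OSWZ}. The expression $\Psi_\theta$ appears in Chen and
Liu's Hankel-function estimate \cite[Lemma 2.2]{CL}, and in the setting of
\cite{SW} the exponent $2\Psi_\theta(R_\tr)$ is obtained there with a better power
of $k$ than ours. Doubling the exponent by duality is used for Cartesian layers in
\cite{OL}. The cutoff constructions in Step 3 are the usual ones of black-box
theory \cite{SZ,DZ}; compare \cite[Lemma 3.3]{GLS} and \cite{AGS}.

\subsection{Outline of the paper}

\S\ref{s:bb} collects what we need about black boxes. \S\ref{s:scaling} describes
the scaled operator and states the free resolvent bound. \S\ref{s:free} carries
out Step 2 and \S\ref{s:proofBB} carries out Step 3. \S\ref{s:proofPW} treats
plane waves. \S\ref{s:res} carries out Step 1, using only \S\ref{s:scaled}.
Appendix \ref{a:Psi} proves Lemma \ref{l:Psi}.

Throughout, $(\theta,R_\tr,\Ot)$ is admissible and $k\geq1$. Constants may depend
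on $d$, $f$, $\e$, and the fixed cutoffs, and in Theorems \ref{t:pw} and
\ref{t:bb} also on $P$, $J$, and $\eta$. They never depend on $k$, $\theta$,
$R_\tr$, or $\Ot$. An unmarked norm is that of $L^2$, $\cH$, or $\cH(\Ot)$, or the
associated operator norm. The dot product on $\mathbb C^d$ is bilinear.

\section{Black-box Hamiltonians}\label{s:bb}

We use the framework of \cite{SZ}, \cite[\S4.1]{DZ}. Let
$\cH=\cH_{R_0}\oplus L^2(\R^d\setminus B(0,R_0))$, where $\cH_{R_0}$ is a Hilbert
space. A function that is constant on $B(0,R_0)$ acts on $\cH_{R_0}$ as that
constant. A \emph{black-box Hamiltonian} is a self-adjoint operator $P$ on $\cH$,
whose domain $\cD$ carries the graph norm, with the following properties. Outside
$B(0,R_0)$, every $u\in\cD$ is in $H^2$ and $Pu=-\Delta u$. Every
$w\in H^2(\R^d)$ vanishing near $\overline{B(0,R_0)}$ is in $\cD$. The operator
$1_{B(0,R_0)}(P+i)^{-1}$ is compact. Obstacle problems with Lipschitz boundary are
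examples; see \cite[\S2.2]{LSW}.

For $w$ as above, pairing with elements of $\cD$ shows that $Pw=-\Delta w$. Hence,
if $\psi\in C_c^\infty(\R^d)$ equals one near $\overline{B(0,R_0)}$ and $w$ is
locally $H^2$ outside that ball, then
\begin{equation}\label{e:comm}
(P-k^2)(1-\psi)w=(1-\psi)(-\Delta-k^2)w+[\Delta,\psi]w .
\end{equation}
By \cite[Theorem 4.4]{DZ}, $R_P(\lambda):=(P-\lambda^2)^{-1}$ continues
meromorphically from $\Im\lambda>0$ across $(0,\infty)$, as a map from compactly
supported elements of $\cH$ to elements locally in $\cD$. We write $G_0(\lambda)$
for this resolvent when $P=-\Delta$ on $\R^d$. It has no poles on $(0,\infty)$,
and we set $G_0:=G_0(k)$.

Fix $\chi_0,\chi_1\in C_c^\infty(B)$ such that
\[
\chi_0=1\text{ near }\overline{B(0,R_0)},\qquad
\chi_1=1\text{ near }\supp\chi_0,\qquad \chi=1\text{ near }\supp\chi_1.
\]
The following facts are standard; for (2) compare \cite[Remark 3.4]{GLS}.

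\begin{lem}\label{l:out}
Suppose that $M=M(k)<\infty$.
\begin{enumerate}
\item If $u=w+(1-\chi_0)G_0F$, where $w\in\cD$ and $F\in L^2$ have compact
support, then $u=R_P(k)(P-k^2)u$.
\item $M\geq ck^{-1}$.
\item If $g\in\cH$, $u=R_P(k)\chi g$, and $F:=(1-\chi_1)\chi g+[\Delta,\chi_1]u$,
then $(1-\chi_1)u=G_0F$ and
\[
\|\chi_1u\|+k^{-1}\|F\|+k^{-2}\|\chi_1u\|_{\cD}\leq CM\|g\|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Replace $k$ by $\lambda$ in the open first quadrant. Then $u\in\cD$ in both (1)
and (3), so the two identities follow from \eqref{e:comm} and the invertibility of
$P-\lambda^2$ and $-\Delta-\lambda^2$. The functions to which the resolvents are
applied are supported in a fixed compact set, so the identities continue
analytically to $\lambda=k$.

For (2), take $w=\psi e^{ikx_1}$, where $\psi\in C_c^\infty$ is nonzero and
supported in $\{\chi=1\}\setminus\overline{B(0,R_0)}$. By (1),
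$\|\psi\|=\|w\|\leq M\|(-\Delta-k^2)w\|\leq CkM$.

For the estimate in (3), we have $\|\chi_1u\|\leq C\|\chi u\|\leq CM\|g\|$. Take a
real $\psi$ as above that equals one on $\supp\nabla\chi_1$. Testing the equation
for $u$ against $\psi^2\overline u$ gives Caccioppoli's inequality
\begin{equation}\label{e:cacc}
\|[\Delta,\chi_1]u\|\leq
C\big(k\|u\|_{L^2(\supp\psi)}+\|(\Delta+k^2)u\|_{L^2(\supp\psi)}\big).
\end{equation}
With (2), this gives $\|F\|\leq CkM\|g\|$. Finally,
$P\chi_1u=k^2\chi_1u+\chi g-F$.
\end{proof}

\begin{rem}[Independence of the cutoff]\label{r:cutoff}
Let $\chi'$ be another cutoff equal to one near the black box. For $g$ in its
range, put $g_1:=\chi_1g-[\Delta,\chi_0]G_0(1-\chi_1)g$. Then $g_1=\chi g_1$ and,
by Part (1),
\[
R_P(k)g=(1-\chi_0)G_0(1-\chi_1)g+R_P(k)\chi g_1 .
\]
Part (3) and the classical local bounds $G_0=O(k^{j-1}):L^2\to H^j$, $j=0,1$, give
$\|\chi'R_P(k)\chi'\|\leq CM(k)$. (These bounds on $G_0$ also follow from Theorem
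\ref{t:free} and Proposition \ref{p:E} below, since $R_1$ is arbitrary.) The
argument does not need $\supp\chi\subset B$, and for an obstacle it only needs
cutoffs equal to one near $\overline{\Omega_-}$. Thus $\Lambda(P,J)$ does not
depend on the cutoff.
\end{rem}

\section{Complex scaling and the PML problem}\label{s:scaling}

\subsection{The scaled Laplacian}\label{s:scaled}

Using principal branches, let
\[
A:=\frac1{(z')^2}\,\omega\otimes\omega+\frac{r^2}{z^2}\,(I-\omega\otimes\omega),
\qquad m:=(z')^{1/2}\Big(\frac zr\Big)^{(d-1)/2},\qquad
V:=\frac{\nabla\cdot(A\nabla m)}m .
\]
Then \eqref{e:Dtheta} reads $\Delta_\theta=m^{-2}\nabla\cdot(m^2A\nabla)$. Since
$A=A^T$, the product rule gives
\begin{equation}\label{e:conj}
-m\Delta_\theta(m^{-1}w)=-\nabla\cdot(A\nabla w)+Vw .
\end{equation}
We have $A=I$ and $m=1$ on $B$, and both are constant on $\{r\geq R_2\}$.
Moreover, $A$ and its first $x$-derivatives are continuous in $(x,\theta)$, and
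$m^{\pm1}\in W^{2,\infty}$ and $V\in L^\infty$ uniformly in $\theta$.

At each point, $A$ is diagonal in a real orthonormal basis, with entries
$(1+if_\theta')^{-2}$ and $(1+if_\theta/r)^{-2}$. Both $f_\theta'$ and
$f_\theta/r$ lie in $[0,\tan\gamma]$ for some fixed $\gamma<\pi/2$, and both are
bounded away from zero on $\{r\geq R_1+\delta\}$ for each $\delta>0$. Therefore,
for $\xi\in\mathbb C^d$,
\begin{equation}\label{e:signs}
\Re\big(e^{i\gamma}A\xi\cdot\overline\xi\big)\geq c|\xi|^2,\qquad
-\Im\big(A\xi\cdot\overline\xi\big)\geq c_\delta1_{\{r\geq R_1+\delta\}}|\xi|^2 .
\end{equation}
In particular, $\Delta_\theta$ is strongly elliptic with $C^1$ coefficients, so
interior $H^2$ regularity holds. The following theorem is proved in
\S\ref{s:res}.

\begin{theorem}\label{t:free}
There are $C,k_0>0$ such that, for $k>k_0$ and $g\in L^2(\Ot)$, the equation
$(-\Delta_\theta-k^2)v=g$ has a unique solution $v=:Gg$ in $H_0^1(\Ot)$, and
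\begin{equation}\label{e:G}
k\|Gg\|+\|\nabla Gg\|+k^{-1}\|Gg\|_{H^2(B)}\leq C\|g\|.
\end{equation}
In addition,
\begin{equation}\label{e:recip}
\int_{\Ot}m^2\,(Gg)\,h=\int_{\Ot}m^2\,g\,(Gh),\qquad g,h\in L^2(\Ot).
\end{equation}
\end{theorem}

\subsection{The PML operator}\label{s:pmlop}

As in \cite[\S3.3]{GLS}, let
$\cH(\Ot):=\cH_{R_0}\oplus L^2(\Ot\setminus B(0,R_0))$ and
\begin{gather*}
\cD(\Ot):=\big\{v\in\cH(\Ot):\ \chi v\in\cD,\ \ (1-\chi)v\in H^1_0(\Ot),\ \
\Delta_\theta((1-\chi)v)\in L^2(\Ot)\big\},\\
P_\theta^Dv:=P(\chi v)-\Delta_\theta((1-\chi)v),
\end{gather*}
and give $\cD(\Ot)$ the graph norm. Its elements are locally $H^2$ in
$\Ot\setminus\overline{B(0,R_0)}$, so the definition does not depend on $\chi$.
The operator $P_\theta^D$ acts as $P$ in $B$ and as $-\Delta_\theta$ outside
$\overline{B(0,R_0)}$.

\section{The PML error with no scatterer}\label{s:free}

\subsection{The complex distance}

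For $y\in B$ and $x=r\omega\neq y$, let $\rho(x,y)$ be the principal square root
of
\[
(z\omega-y)\cdot(z\omega-y)=z^2-2z\,\omega\cdot y+|y|^2 .
\]
This number equals $|x-y|^2$ if $r\leq R_1$, and has imaginary part
$2f_\theta(r)(r-\omega\cdot y)>0$ if $r>R_1$. In the second case $\rho$ lies in
the open first quadrant.

\begin{lem}\label{l:rho}
If $|y|<R_1<r$, then $\Im\rho(x,y)\geq\Psi_\theta(r)$.
\end{lem}

\begin{proof}
If $d=1$, then $\rho=z-\omega y$ and equality holds. Otherwise, write $\rho=p+iq$
and $z=r+ib$. Computing $\Im(\rho^2\overline z)$ in two ways, we find
\[
b\big(|z|^2-|y|^2\big)=2pqr-b(p^2-q^2)=\frac{q^2|z|^2-(bp-qr)^2}b .
\]
Hence $q^2\geq b^2(1-|y|^2/|z|^2)\geq\Psi_\theta(r)^2$.
\end{proof}

\subsection{The error bound}

For $F\in L^2$ with compact support in $B$, let
\[
EF:=(GF-G_0F)|_B,\qquad\text{so that}\qquad(-\Delta-k^2)EF=0\ \text{in }B.
\]

\begin{prop}\label{p:E}
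There are $C,k_0>0$ such that, for $k>k_0$ and all such $F$,
\[
\|EF\|_{H^2(B)}\leq Ck^{d+1}e^{-2k\Psi_\theta(R_\tr)}\|F\| .
\]
\end{prop}

\begin{proof}
The kernel of $G_0$ is $K(|x-y|)$, where
$K(\rho):=\frac i4\big(\frac k{2\pi\rho}\big)^{d/2-1}H^{(1)}_{d/2-1}(k\rho)$. By
the large-argument asymptotics of the Hankel function \cite[\S10.17]{DLMF},
\begin{equation}\label{e:hankel}
|K^{(j)}(\rho)|\leq C_jk^{j+\frac{d-3}2}|\rho|^{\frac{1-d}2}e^{-k\Im\rho}
\qquad\text{for }0\leq\arg\rho\leq\tfrac\pi2,\ \ k|\rho|\geq1 .
\end{equation}
Define
\[
UF(x):=\int_BK(\rho(x,y))F(y)\,dy .
\]
By Bessel's equation, the holomorphic function
$\zeta\mapsto K(\sqrt{\zeta\cdot\zeta})$ is annihilated by
$\sum_j\partial_{\zeta_j}^2+k^2$ wherever $\zeta\cdot\zeta\notin(-\infty,0]$.
Under the substitution $\zeta=z(r)\omega-y$, the chain rule turns
$\sum_j\partial_{\zeta_j}^2$ into \eqref{e:Dtheta}, as for real polar coordinates.
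Thus $UF$ is $C^2$ and $(-\Delta_\theta-k^2)UF=0$ outside $\supp F$. Since also
$UF=G_0F$ in $B$, we have $UF\in H^2_{\rm loc}$ and $(-\Delta_\theta-k^2)UF=F$ in
$\R^d$.

Let $k>2/\e$ and $\cS:=\{R_\tr-k^{-1}<r<R_\tr\}$. Choose
$\phi\in C_c^\infty(B(0,R_\tr))$ equal to one on $B(0,R_\tr-k^{-1})$, with
$|\partial^\alpha\phi|\leq C_\alpha k^{|\alpha|}$. Then
$WF:=[\Delta_\theta,\phi]UF$ vanishes outside $\cS$, and $\phi UF\in H_0^1(\Ot)$
satisfies $(-\Delta_\theta-k^2)\phi UF=F-WF$. Therefore
\begin{equation}\label{e:GU}
GF=\phi\,UF+GWF,\qquad\text{and so}\qquad EF=(GWF)|_B .
\end{equation}

Let $x\in\cS$ and $y\in B$. Lemma \ref{l:rho} and Parts (2) and (3) of Lemma
\ref{l:Psi} give
\[
\Im\rho\geq\Psi_\theta(R_\tr)-Ck^{-1},\qquad |\rho|\geq\Im\rho\geq cR_\tr .
\]
Since $|z\omega-y|\leq CR_\tr\leq C|\rho|$, the derivatives
$\partial_x^\alpha\partial_y^\beta\rho$ of positive order with $|\alpha|\leq1$ and
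$|\beta|\leq2$ are bounded. The volume of $\cS$ is at most
$Ck^{-1}R_\tr^{d-1}$. Hence, by \eqref{e:hankel}, for $|\alpha|\leq1$ and
$|\beta|\leq2$,
\[
\sup_{y\in B}\big\|\partial_x^\alpha\partial_y^\beta K(\rho(\cdot,y))\big\|_{L^2(\cS)}
\leq Ck^{|\alpha|+|\beta|}\Theta,\qquad
\Theta:=k^{\frac{d-4}2}e^{-k\Psi_\theta(R_\tr)} .
\]
It follows that $\|WF\|\leq Ck^2\Theta\|F\|$. For $h\in C_c^\infty(B)$ and
$|\beta|\leq2$, integration by parts in $y$ gives in the same way
\[
\|U\partial^\beta h\|_{L^2(\cS)}+k^{-2}\|W\partial^\beta h\|\leq Ck^2\Theta\|h\|,
\]
and so $\|G\partial^\beta h\|_{L^2(\cS)}\leq Ck^3\Theta\|h\|$ by \eqref{e:GU} and
\eqref{e:G}. Since $m=1$ on $B$, \eqref{e:GU} and \eqref{e:recip} now yield
\[
\Big|\int_B(EF)\,\partial^\beta h\Big|
=\Big|\int_{\cS}m^2\,(WF)\,(G\partial^\beta h)\Big|
\leq Ck^5\Theta^2\|F\|\|h\| .
\]
Thus $\|\partial^\beta EF\|_{L^2(B)}\leq Ck^5\Theta^2\|F\|$ for $|\beta|\leq2$,
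which is the claim.
\end{proof}

\section{Proof of Theorems \ref{t:bb} and \ref{t:single} (the black-box results)}
\label{s:proofBB}

\begin{proof}[Proof of Theorem \ref{t:single}]
Write $M=M(k)$ and $\mu:=k^{d+1}e^{-2k\Psi_\theta(R_\tr)}$. Then
$\|EF\|_{H^2(B)}\leq C\mu\|F\|$, and \eqref{e:small} says that $kM\mu\leq c_0$. We
use $kM\geq c$ without comment.

\smallskip\noindent\emph{An approximate solution.}
Given $g\in\cH$, let $u$ and $F$ be as in Lemma \ref{l:out}(3), and define
\[
Sg:=\chi_1u+(1-\chi_0)GF\in\cD(\Ot),\qquad Tg:=[\Delta,\chi_0]EF\in\cH .
\]
Lemma \ref{l:out}(3), \eqref{e:G}, and the inequality
$\|(1-\chi_0)w\|_*\leq C\|w\|_{H^2(B)}$ give
\begin{equation}\label{e:ST}
\|Sg\|+k^{-2}\|Sg\|_*\leq CM\|g\|,\qquad\|Tg\|\leq CkM\mu\|g\| .
\end{equation}
Since $(1-\chi_0)G_0F=(1-\chi_1)u$,
\begin{equation}\label{e:Su}
Sg=u+(1-\chi_0)EF\quad\text{in }B,\qquad\qquad
Sg=GF\quad\text{outside }\supp\chi_1 .
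\end{equation}
We apply $P_\theta^D-k^2$ in each of these two regions. Using \eqref{e:comm} in
the first, $F=\chi g$ in the second, and $Tg=\chi Tg$, we obtain
\[
(P_\theta^D-k^2)S=\chi(I+T).
\]
If $c_0$ is small, then $\|T\|\leq\frac12$. Hence $v:=S(I+T)^{-1}g$ solves
$(P_\theta^D-k^2)v=\chi g$, and $\|v\|\leq CM\|g\|$.

\smallskip\noindent\emph{The error.}
In $B$ we have $v-u=(1-\chi_0)EF-ST(I+T)^{-1}g$, by \eqref{e:Su}. Therefore, by
\eqref{e:ST},
\[
\|v-u\|_*\leq C\big(kM\mu+k^2M\cdot kM\mu\big)\|g\|\leq Ck^3M^2\mu\|g\|,
\]
which is \eqref{e:err1}.

\smallskip\noindent\emph{General data.}
Given $g\in\cH(\Ot)$, let $v_0:=(1-\chi_0)G(1-\chi_1)g$. Then
\[
g-(P_\theta^D-k^2)v_0=\chi_1g-[\Delta,\chi_0]G(1-\chi_1)g=:g_1 .
\]
We have $g_1=\chi g_1$ and, by \eqref{e:G}, $k\|v_0\|+\|g_1\|\leq C\|g\|$. Thus
$v:=v_0+S(I+T)^{-1}g_1$ solves $(P_\theta^D-k^2)v=g$ with $\|v\|\leq CM\|g\|$.
Since $P_\theta^Dv=k^2v+g$, this solution satisfies \eqref{e:res}.

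\smallskip\noindent\emph{Uniqueness.}
We run the construction backwards. Suppose that $(P_\theta^D-k^2)v=0$, and put
$F:=[\Delta,\chi_1]v$. By Theorem \ref{t:free}, $(1-\chi_1)v=GF$. The function
$u:=\chi_1v+(1-\chi_0)G_0F$ therefore equals $v-(1-\chi_0)EF$ in $B$, and it
equals $G_0F$ outside $\supp\chi_1$. Hence
\[
(P-k^2)u=-[\Delta,\chi_0]EF=:g,\qquad g=\chi_1g=\chi g,
\]
and $u=R_P(k)\chi g$ by Lemma \ref{l:out}(1). Near $\supp\nabla\chi_1$ we have
$v=u+EF$. So, by Lemma \ref{l:out}(3),
\[
\|F\|\leq\|[\Delta,\chi_1]u\|+\|[\Delta,\chi_1]EF\|
\leq CkM\|g\|+C\mu\|F\|\leq CkM\mu\|F\| .
\]
If $c_0$ is small, this forces $F=0$. Then $(1-\chi_1)v=0$ and $g=0$, whence
$\chi_1v=u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bb}]
Write $\Psi=\Psi_\theta(R_\tr)$ and $\Lambda=\Lambda(P,J)$. By Lemma
\ref{l:Psi}(2), $\Psi\geq c_1>0$ for all admissible triples. By \eqref{e:Lambda},
there is $k_0$, independent of the triple, such that
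\[
k^{d+4}M(k)\leq e^{k(\Lambda+\eta c_1/2)}\leq e^{k(\Lambda+\eta\Psi/2)}
\qquad\text{for }k\in J,\ k>k_0 .
\]
Since $\Lambda\leq\Psi$ and $\eta<1$, the left-hand side of \eqref{e:small} is at
most $e^{-kc_1/2}$. After increasing $k_0$, Theorem \ref{t:single} applies, and
\eqref{e:err1} implies \eqref{e:err}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:scaled}]
With $\Ot=\R^d$ we may take $R_\tr$ so large that \eqref{e:small} holds. By
elliptic regularity, $\cD(\R^d)=\cD$, with norms that are equivalent uniformly in
$\theta$. The claim is then \eqref{e:res}.
\end{proof}

\section{Proof of Theorem \ref{t:pw} (scattering of a plane wave)}
\label{s:proofPW}

Choose $R_0<R_1$ with $\Omega_-\Subset B(0,R_0)$, and cutoffs as in \S\ref{s:bb};
by Remark \ref{r:cutoff}, this choice does not affect $\Lambda(P,J)$. Let
$g:=-[\Delta,\chi_1]u^I$, so that $g=\chi g$ and $\|g\|\leq Ck$. Then
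$u^S+\chi_1u^I=R_P(k)g$, and $v^S$ solves \eqref{e:pml} if and only if
$(P_\theta^D-k^2)(v^S+\chi_1u^I)=g$. Since $\|\nabla w\|^2=\langle Pw,w\rangle$
for $w\in\cD$, the $H^1(B\cap\Omega_+)$ norm is at most $C\|\cdot\|_*$. Theorem
\ref{t:bb}, with $\eta/2$ in place of $\eta$, now gives existence, uniqueness, and
the bound on the absolute error; the factor $k$ from $\|g\|$ is absorbed because
$\Psi_\theta(R_\tr)\geq c_1$.

For the relative error, it suffices to bound the total field $u^T:=u^S+u^I$ from
below. The function $(1-\chi_1)u^T-u^I$ is defined on $\R^d$. It equals $u^S$ for
large $r$, so it satisfies the radiation condition, and $-\Delta-k^2$ maps it to
$F:=[\Delta,\chi_1]u^T$. It therefore equals $G_0F$; that is,
\[
u^I=(1-\chi_1)u^T-G_0F .
\]
By \eqref{e:cacc}, $\|F\|\leq Ck\|u^T\|_{L^2(B\cap\Omega_+)}$. By \eqref{e:G} and
Proposition \ref{p:E}, $\|G_0F\|_{L^2(B)}\leq Ck^{-1}\|F\|$. Hence
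\[
|B|^{1/2}=\|u^I\|_{L^2(B)}\leq C\|u^T\|_{L^2(B\cap\Omega_+)},
\]
and the relative error is at most a constant times the absolute error. \qed

\section{Proof of Theorem \ref{t:free} (the estimate on the free PML resolvent)}
\label{s:res}

We begin with a form of Kato's inequality \cite{Ka}.

\begin{lem}\label{l:kato}
If $R$ is a bounded operator on a Hilbert space and
$\Im\langle Rg,g\rangle\geq0$ for all $g$, then $\|R\|^2\leq8\|R^2\|$.
\end{lem}

\begin{proof}
For $t>0$, the hypothesis gives $\|(R+it)g\|\geq t\|g\|$. Since
$(R+it)(R-it)=R^2+t^2$, we get $t\|R-it\|\leq\|R^2\|+t^2$, and so
$\|R\|\leq t^{-1}\|R^2\|+2t$. If $R\neq0$, take $t=\|R\|/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:free}]
All integrals are over $\Ot$. We first treat \eqref{e:conj} with $V$ replaced by
$-i$. On $H_0^1(\Ot)$, consider the symmetric \emph{bilinear} form
\[
b(v,w):=\int e(v,w),\qquad e(v,w):=A\nabla v\cdot\nabla w-(k^2+i)vw .
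\]

\smallskip\noindent\emph{Energy estimates.}
By \eqref{e:signs}, for every $\delta>0$,
\begin{equation}\label{e:energy}
\|v\|^2+c_\delta\|1_{\{r\geq R_1+\delta\}}\nabla v\|^2\leq-\Im b(v,\overline v),
\qquad\|\nabla v\|^2\leq C|b(v,\overline v)|+Ck^2\|v\|^2 .
\end{equation}
Thus $\|v\|_{H^1}^2\leq Ck^2|b(v,\overline v)|$. By the Lax--Milgram lemma, for
each $g\in L^2(\Ot)$ there is a unique $Rg\in H_0^1(\Ot)$ with
$b(Rg,w)=\int gw$ for all $w\in H_0^1(\Ot)$. The first inequality in
\eqref{e:energy} and the symmetry of $b$ give
\begin{equation}\label{e:R}
N:=\|R\|_{L^2\to L^2}\leq1,\qquad\Im\langle Rg,g\rangle\geq0,\qquad
\int(Rg)h=\int g(Rh).
\end{equation}
We claim that $N\leq Ck^{-1}$, and to prove this we may assume that
$N\geq k^{-1}$. Let $\|g\|=\|h\|=1$, $v:=Rg$, and $w:=Rh$. Since
$|b(v,\overline v)|\leq N$, \eqref{e:energy} gives
\begin{equation}\label{e:apriori}
\|v\|\leq N,\qquad\|\nabla v\|\leq CkN,\qquad
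\|1_{\{r\geq R_1+\delta\}}\nabla v\|^2\leq C_\delta N,
\end{equation}
and the same bounds hold for $w$.

\smallskip\noindent\emph{The Rellich identity.}
Fix a real radial $\varphi\in C_c^\infty(B(0,R_1+\e))$ equal to one on $B$. Let
$X(x):=\varphi(x)x$ and $\partial_X:=X\cdot\nabla$, and let $X'$ be the Jacobian
matrix of $X$, which is symmetric. By interior regularity, $\partial_Xv$ and
$\partial_Xw$ are in $H_0^1(\Ot)$. With $\beta:=\nabla\cdot X-2$, the product rule
gives
\begin{align*}
e(v,\partial_Xw)+e(\partial_Xv,w)
&=\partial_X\big(e(v,w)\big)+(X'A+AX'-\partial_XA)\nabla v\cdot\nabla w,\\
e(v,\beta w)&=\beta\,e(v,w)+w\,A\nabla v\cdot\nabla\beta .
\end{align*}
We add these identities and integrate. Since
$(\partial_X+\beta)e=\nabla\cdot(eX)-2e$ and $X$ has compact support in $\Ot$, the
result is
\begin{equation}\label{e:rellich}
2(k^2+i)\int vw=\int\Big(g(\partial_Xw+\beta w)+h\,\partial_Xv
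-w\,A\nabla v\cdot\nabla\beta\Big)-\int Q\nabla v\cdot\nabla w,
\end{equation}
where $Q:=X'A+AX'-\partial_XA-2A$.

\smallskip\noindent\emph{The bound on $N$.}
By \eqref{e:apriori} and $N\leq1$, the first integral on the right of
\eqref{e:rellich} has modulus at most $CkN$. The matrix $Q$ is bounded and
continuous in $(x,\theta)$, and it vanishes on $B$, where $X'=A=I$. Given
$\sigma>0$, there is therefore $\delta>0$, independent of $\theta$, such that
$|Q|\leq\sigma$ on $\{r\leq R_1+\delta\}$. Splitting the last integral at
$r=R_1+\delta$ and using \eqref{e:apriori}, we get
\[
\Big|\int Q\nabla v\cdot\nabla w\Big|\leq C\sigma k^2N^2+C_\sigma N,
\]
with $C$ independent of $\sigma$. By \eqref{e:R}, $\int vw=\int(R^2g)h$. Taking
the supremum over $g$ and $h$ in \eqref{e:rellich} and applying Lemma
\ref{l:kato}, we obtain
\[
\tfrac14k^2N^2\leq2k^2\|R^2\|\leq C\sigma k^2N^2+C_\sigma kN .
\]
Fixing $\sigma$ with $C\sigma\leq\frac18$ proves that $N\leq Ck^{-1}$. The second
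inequality in \eqref{e:energy} then gives $\|\nabla Rg\|\leq C\|g\|$ for all $g$.

\smallskip\noindent\emph{Return to $\Delta_\theta$.}
By \eqref{e:conj}, a function $v\in H_0^1(\Ot)$ solves $(-\Delta_\theta-k^2)v=g$
if and only if
\[
mv=R\big(mg-(V+i)mv\big).
\]
For large $k$ we have $N\|V+i\|_{L^\infty}\leq\frac12$. This equation then has a
unique solution, and $k\|v\|+\|\nabla v\|\leq C\|g\|$. Interior regularity in
$B(0,R_1+\e)$ gives
$\|v\|_{H^2(B)}\leq C(\|\Delta_\theta v\|+\|v\|_{H^1})\leq Ck\|g\|$, which
completes the proof of \eqref{e:G}. Finally, both sides of \eqref{e:recip} equal
$\int m^2\big(A\nabla Gg\cdot\nabla Gh-k^2(Gg)(Gh)\big)$.
\end{proof}

\appendix
\section{Properties of $\Psi_\theta(r)$}\label{a:Psi}

\begin{proof}[Proof of Lemma \ref{l:Psi}]
Part (2) holds because $\Psi_\theta(r)\geq f(r)\tan\theta\,(1-R_1^2/r^2)^{1/2}$ and
$f(r)/r$ is bounded away from zero on $\{r\geq R_1+\delta\}$. For $d=1$, Parts (1)
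and (3) are immediate. Let $d\geq2$ and $r>R_1$, and put
\[
\kappa:=\sqrt{1-\frac{R_1^2}{|z|^2}},\qquad
\nu:=\frac{R_1^2f_\theta}{\kappa|z|^2},\qquad s:=\kappa+\frac{i\nu}z .
\]
Differentiating $\Psi_\theta=\kappa f_\theta$ gives
\[
\Psi_\theta'=\kappa f_\theta'+\nu\Re(z'/z)=\Im(z's).
\]
Since $\Re(z'/z)=(r+f_\theta f_\theta')/|z|^2$, the middle expression is
nonnegative, and it is bounded in the range stated in Part (3). Next, using
$z(z-2if_\theta)=|z|^2$, we find
\[
z^2(1-s^2)=(1-\kappa^2)z^2-2i\kappa\nu z+\nu^2
=\frac{R_1^2}{|z|^2}\,z(z-2if_\theta)+\nu^2=R_1^2+\nu^2 .
\]
Thus $s^2=1-t/z^2$ with $t=R_1^2+\nu^2\geq0$, and so
$\Psi_\theta'=|\Im(z's)|\geq\Phi_\theta$. Since $\Psi_\theta$ is continuous and
$\Psi_\theta(R_1)=0$, Part (1) follows by integration.
\end{proof}

\end{document}
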